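# A direct proof of the ten elliptic Selberg integrals of Felder, Stevens and Varchenko

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the ten series of elliptic Selberg integral evaluations of Felder, Stevens and Varchenko by one short argument. The only inputs are classical theta function identities and Selberg's integral, with its circular form. The theory of conformal blocks and modular transformations are not used. We also prove that the analytic continuation defining the integrals is regular, and we correct a phase in the published constant.

## 1. The theorem

Let $\operatorname{Im}\tau>0$ and $q^x=e^{2\pi ix\tau}$. We usually omit $\tau$ from the notation. Put

$$\vartheta(\lambda)=2q^{1/8}\sin\pi\lambda\prod_{j\ge1}(1-q^j)(1-q^je^{2\pi i\lambda})(1-q^je^{-2\pi i\lambda}),$$

$$E(t)=\frac{\vartheta(t)}{\vartheta'(0)},\qquad \sigma_\lambda(t)=\frac{E(\lambda-t)}{E(\lambda)E(t)},\qquad \rho=\frac{\vartheta'}{\vartheta},$$

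$$\theta_{\kappa,n}(\lambda)=\sum_{r\in n+2\kappa\mathbb Z}q^{r^2/4\kappa}e^{\pi ir\lambda},\qquad \theta^s_{\kappa,n}=\theta_{\kappa,n}+\theta_{\kappa,-n}.$$

The Dedekind and Weber functions are

$$\eta=q^{\frac1{24}}\prod_{j\ge1}(1-q^j),\qquad \phi_{1},\phi_2=q^{-\frac1{48}}\prod_{j\ge1}(1\pm q^{j-\frac12}),\qquad \phi_3=\sqrt2\,q^{\frac1{24}}\prod_{j\ge1}(1+q^j).$$

Fix integers $p\ge0$ and $\kappa\ge2p+2$, and put

$$\gamma=1/\kappa,\qquad \ell=\kappa-2p-2 .$$

On the simplex $\Delta_p=\{0\le t_p\le\dots\le t_1\le1\}$ define, for $n\in\mathbb Z$,

$$\Phi=\prod_{j}E(t_j)^a\prod_{j<k}E(t_j-t_k)^{2\gamma},\qquad F=\Phi\cdot\prod_j\sigma_\lambda(t_j)\cdot\theta_{\kappa,n}\Big(\lambda+2\gamma\sum_jt_j\Big),$$

where $\arg E(t)\to0$ as $t\to0^+$. As in [FSV] and [FSV1], let $J_n(\lambda)$ be the integral $\int_{\Delta_p}F\,dt$, continued analytically from $\operatorname{Re}a>0$ to $a=-2p\gamma$. The *elliptic Selberg integrals* are

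$$u_n(\lambda)=J_n(\lambda)+(-1)^{p+1}J_n(-\lambda).$$

The ordinary Selberg integral over $\Delta_p$ has the value

$$B_p(\alpha,\beta,\gamma)=\frac1{p!}\prod_{j=0}^{p-1}\frac{\Gamma(1+\gamma+j\gamma)\,\Gamma(\alpha+j\gamma)\,\Gamma(\beta+j\gamma)}{\Gamma(1+\gamma)\,\Gamma(\alpha+\beta+(p+j-1)\gamma)} .$$

Set

$$c_{\kappa,n}=i\,(2\pi)^{p(p+1)/\kappa}\,e^{\pi ipn/\kappa}\,B_p\Big(\frac{n+1}\kappa,-\frac{2p}\kappa,\frac1\kappa\Big)\prod_{j=1}^p2\sin\frac{\pi(n+j)}\kappa. \tag{1}$$

**Theorem.** *Let $p\ge0$. For each row of the table, with $\kappa=2p+2+\ell$ and $n=p+1+m$,*

$$u_n+\delta\,(-1)^pe^{2\pi ipn/\kappa}\,u_{\kappa-n}=c_{\kappa,n}\,R^{(p+1)/\kappa}\,\vartheta(\lambda)^{p+1}\,\Theta(\lambda). \tag{2}$$

*The power of $R$ is the branch that is positive for imaginary $\tau$.*

| row | $\ell$ | $m$ | $\delta$ | $\Theta$ | $R$ | $\Theta_*$ |
|---|---|---|---|---|---|---|
| 1 | 0 | 0 | 0 | $1$ | $1$ | $1$ |
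| 2 | 1 | 0 | 0 | $\theta_{1,0}$ | $\eta^{-3}$ | $\theta_{1,0}(0)$ |
| 3 | 1 | 1 | 0 | $\theta_{1,1}$ | $\eta^{-3}$ | $\theta_{1,1}(0)/2$ |
| 4 | 2 | 1 | 0 | $\theta^s_{2,1}$ | $2^{-2}(\phi_3/\eta)^4$ | $\eta\phi_3^2/2$ |
| 5 | 2 | 0 | $-1$ | $\theta_{2,0}-\theta_{2,2}$ | $(\phi_2/\eta)^4$ | $\eta\phi_2^2$ |
| 6 | 2 | 0 | $+1$ | $\theta_{2,0}+\theta_{2,2}$ | $(\phi_1/\eta)^4$ | $\eta\phi_1^2$ |
| 7 | 4 | 0 | $-1$ | $\theta_{4,0}-\theta_{4,4}$ | $2^3(\phi_3\eta)^{-6}$ | $\sqrt2\,\eta/\phi_3$ |
| 8 | 4 | 1 | $+1$ | $\theta^s_{4,1}+\theta^s_{4,3}$ | $(\phi_2\eta)^{-6}$ | $\eta/\phi_2$ |
| 9 | 4 | 1 | $-1$ | $\theta^s_{4,1}-\theta^s_{4,3}$ | $(\phi_1\eta)^{-6}$ | $\eta/\phi_1$ |
| 10 | 6 | 1 | $-1$ | $\theta^s_{6,1}-\theta^s_{6,5}$ | $\eta^{-8}$ | $\eta$ |

The last column records $\Theta_*=2^{-m}\Theta(0)$ for use in the proof.

These are the ten identities of [FSV, Theorem 5.1], in the same order. The constant printed there equals $e^{-\pi ip(p-1)/\kappa}c_{\kappa,n}$. Section 7 shows that this value belongs to a different branch of $\Phi$, and that (1) is the correct value for the stated branch.

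## 2. Previous work and what is new

Row 1 is due to Felder and Varchenko [FV] for $p=1$, and to [FSV1] for all $p$. Hara [H] obtained similar formulas at low level from Wakimoto modules and modular transformations. Rains, Sun and Varchenko [RSV] proved a $q$-deformation of the first nontrivial case.

The only proof of all ten identities that I know is the original one [FSV]. It treats five values of $\ell$ separately and rests on four outside results:

1. The $u_n$ are conformal blocks: they solve the KZB heat equation and vanish to order $p+1$ on the lattice. This is a case of a theorem for all simple Lie algebras announced in [FV].
2. The space of conformal blocks has dimension $\kappa-2p-1$, and certain $u_n$ form a basis [FSV2].
3. The modular group acts on this space [EK], with matrices given by Macdonald polynomials [FSV2]. Rows 5, 6, 8 and 9 are obtained by modular transformations.
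4. The Weber functions are characterized by their modular properties.

The proof below removes items 2–4 altogether. It replaces item 1 by a half-page computation (Lemma 2) and a parity argument. All ten rows are then proved at once, from the single formula $R=\Theta_*^{2\ell-2}\eta^{-3\ell}$ and a single evaluation of the constant. Lemma 1 supplies a point that [FSV] leaves implicit: the continued integrals are finite and commute with derivatives and limits.

Several ideas are borrowed, although none of the results above is assumed. Using a heat equation and normalizing at $q=0$ comes from [FV]. Step 1 in Section 6 proves a rank-one case of [FV, Proposition 3]. Evaluating the equation at $\lambda=0$ comes from [FSV]. Lemma 1 adapts Aomoto's integration by parts [A]; see [S] for a general study of removable poles of Selberg-like integrals. Identity (4) below is also the basis of Langmann's kernel function identities [L].

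## 3. Classical facts

Write $D=2\pi i\,\partial_\tau$ and $\partial_j=\partial/\partial t_j$. The function $\vartheta$ is odd, and

$$\vartheta(\lambda+1)=-\vartheta(\lambda),\qquad \vartheta(\lambda+\tau)=-e^{-2\pi i(\lambda+\tau/2)}\vartheta(\lambda),\qquad \vartheta'(0)=2\pi\eta^3 .$$

We use Jacobi's triple product and the heat equations $2D\vartheta=\vartheta''$ and $\kappa D\theta_{\kappa,n}=\theta_{\kappa,n}''$ [WW, Ch. 21]. With $h=\vartheta'''(0)/\vartheta'(0)$, the first heat equation gives

$$h=6D\log\eta,\qquad 2D\log E=\rho'+\rho^2-h. \tag{3}$$

For $x+y+z=0$, the Frobenius–Stickelberger identity for the Weierstrass functions is $(\zeta(x)+\zeta(y)+\zeta(z))^2=\wp(x)+\wp(y)+\wp(z)$ [WW, Ch. 20]. Since $\rho(x)=\zeta(x)+hx/3$, it reads

$$\big(\rho(x)+\rho(y)+\rho(z)\big)^2+\rho'(x)+\rho'(y)+\rho'(z)=h. \tag{4}$$

The circular form of Selberg's integral, known as the Morris integral [FW, §1], states that for $\gamma>0$ and $\operatorname{Re}(\alpha+\beta)>-1$,

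$$\begin{aligned}\int_{[0,1]^p}\prod_je^{\pi i(\alpha-\beta)(t_j-\frac12)}(2\sin\pi t_j)^{\alpha+\beta}&\prod_{j<k}|2\sin\pi(t_j-t_k)|^{2\gamma}\,dt\\ &=\prod_{j=0}^{p-1}\frac{\Gamma(1+\alpha+\beta+j\gamma)\,\Gamma(1+\gamma+j\gamma)}{\Gamma(1+\alpha+j\gamma)\,\Gamma(1+\beta+j\gamma)\,\Gamma(1+\gamma)}.\end{aligned} \tag{5}$$

## 4. The analytic continuation

Call $f\in C^\infty(\mathbb R^p)$ *admissible* if the $p$ shifts $t_j\mapsto t_j+1$ all multiply $f$ by the same constant of modulus one. Put

$$z_j=\cot\pi t_j-i=\frac{e^{-\pi it_j}}{\sin\pi t_j},\qquad W=\prod_j(\sin\pi t_j)^a\prod_{j<k}|\sin\pi(t_j-t_k)|^{2\gamma},$$

$$I_k(f)=\int_{[0,1]^p}W\,z_1\cdots z_k\,f\,dt\qquad(0\le k\le p,\ \operatorname{Re}a>0).$$

**Lemma 1.** *For admissible $f$,*

$$I_p(f)=\frac{I_0(P_af)}{\prod_{j=0}^{p-1}(a+j\gamma)},$$

*where $P_a$ is a polynomial in $a$ whose coefficients are linear operators, bounded from the $C^p$ norm to the supremum norm.*

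*Proof.* We may take $\operatorname{Re}a>1$. We reduce $I_k$ to $I_{k-1}$. Averaging $f$ over the permutations of $t_1,\dots,t_k$ does not change $I_k(f)$, so assume $f$ is symmetric in these variables.

Let $H=z_1\cdots z_{k-1}f$, and let $s_{jk}$ exchange $t_j$ and $t_k$. From $\int\partial_k(WH)\,dt=0$ and the symmetry of $W$,

$$0=\int W\Big[\tfrac1\pi\partial_kH+a(z_k+i)H+\gamma\sum_{j\ne k}\cot\pi(t_k-t_j)\,(H-s_{jk}H)\Big]dt .$$

The addition formula for the cotangent says

$$\cot\pi(t_k-t_j)\,(z_j-z_k)=z_jz_k+i(z_j+z_k).$$

So each $j<k$ contributes $\gamma I_k(f)+2i\gamma I_{k-1}(f)$. Therefore $-(a+(k-1)\gamma)\,I_k(f)=I_{k-1}(\tilde f)$, where

$$\tilde f=\tfrac1\pi\partial_kf+i\big(a+2(k-1)\gamma\big)f+\gamma\sum_{j>k}\cot\pi(t_k-t_j)\,(f-s_{jk}f).$$

By admissibility, $f-s_{jk}f$ vanishes whenever $t_k-t_j\in\mathbb Z$. Hence $\tilde f$ is smooth and admissible, and the map $f\mapsto\tilde f$ loses one derivative. Apply this for $k=p,\dots,1$. ∎

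The integral $I_0$ converges for $\operatorname{Re}a>-1$. The point $a=-2p\gamma$ lies in this half-plane and is not a zero of the denominator. So **$I_p(f)$ is regular at $a=-2p\gamma$ and depends continuously on $f$ in the $C^p$ norm.** In particular, it preserves holomorphic dependence on parameters and commutes with derivatives in them.

This applies to $J_n$. The product for $\vartheta$ gives $E(t)=\pi^{-1}\sin(\pi t)\,e^{\mu(t)}$, where $\mu$ is smooth, even and 1-periodic on $\mathbb R$, with $\mu(0)=0$. On the real line, $\sigma_\lambda$ is 1-periodic and has only simple poles, at the integers. Thus on $\Delta_p$,

$$F=W\,z_1\cdots z_p\,f,\qquad\text{and so}\qquad \int_{\Delta_p}F\,dt=\frac{I_p(f)}{p!}, \tag{6}$$

where $f$ is symmetric and admissible with multiplier $e^{2\pi in\gamma}$. The function $\vartheta(\lambda)^pf$ is holomorphic in $(a,\lambda,\tau)$. Hence $J_n$ is well defined, and $\vartheta^pJ_n$ is holomorphic in $(\lambda,\tau)$.

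## 5. The heat equation and the symmetries

**Lemma 2.** *For every $n$, we have $\kappa Du_n=u_n''+p(p+1)\rho'(\lambda)\,u_n$.*

*Proof.* By continuity we may assume $\lambda\notin\mathbb R+\tau\mathbb Z$. Put $t_0=0$ and

$$v_j=\rho(\lambda-t_j)-\rho(\lambda),\qquad w_j=\rho'(\lambda-t_j)\qquad(0\le j\le p).$$

Then $v_0=0$, and $v_j=\partial_\lambda\log\sigma_\lambda(t_j)$ for $j\ge1$. Apply (4) to the triple $(\lambda-t_j,\ t_k-\lambda,\ t_j-t_k)$ and use (3). This gives

$$Q_{jk}:=(v_j-v_k)^2+2(v_j-v_k)\rho(t_j-t_k)+2D\log E(t_j-t_k)=-w_j-w_k. \tag{7}$$

For $\sigma=\sigma_\lambda(t_j)$ we have

$$\begin{aligned}2D\sigma/\sigma&=w_j-w_0+\rho(\lambda-t_j)^2-\rho(\lambda)^2-2D\log E(t_j),\\ 2\,\partial_j(v_j\sigma)/\sigma&=-2w_j-2v_j\big(\rho(\lambda-t_j)+\rho(t_j)\big).\end{aligned}$$

The right sides add up to $-(Q_{j0}+w_j+w_0)=0$. Hence

$$D\sigma+\partial_j(v_j\sigma)=0. \tag{8}$$

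From now on all sums run over indices in $\{1,\dots,p\}$. Expand

$$X=\frac1F\Big(\kappa DF-\partial_\lambda^2F+\kappa\sum_j\partial_j(v_jF)\Big)$$

by the product rule, and call the last factor of $F$ simply $\theta$. The terms with $D\theta$ and $\theta''$ cancel by the heat equation. The terms with $\theta'$ are $\mp2(\theta'/\theta)\sum v_j$, and they cancel too. The $\tau$- and $t_j$-derivatives of the factors $\sigma$ and $v_j\sigma$ cancel by (8). What remains is

$$X=\kappa\Big(D+\sum_jv_j\partial_j\Big)\log\Phi-\Big(\sum_jv_j\Big)^2-\sum_j(w_j-w_0).$$

Substitute $(\sum v_j)^2=p\sum v_j^2-\sum_{j<k}(v_j-v_k)^2$. This supplies exactly the squares in (7):

$$X=\sum_{j<k}Q_{jk}-p\sum_jQ_{j0}-\sum_j(w_j-w_0)+(\kappa a+2p)\,G,$$

where $G=\sum_j\big(D\log E(t_j)+v_j\rho(t_j)\big)$. By (7), each $w_j$ with $j\ge1$ has coefficient $-(p-1)+p-1=0$, and $w_0$ has coefficient $p^2+p$. Thus

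$$X=p(p+1)\rho'(\lambda)+(\kappa a+2p)\,G .$$

Multiply by $F$ and integrate over $\Delta_p$, with $\operatorname{Re}a>1$. The terms $\partial_j(v_jF)$ integrate to zero, because $v_jF$ vanishes on the boundary. In the notation of (6),

$$\big(\kappa D-\partial_\lambda^2-p(p+1)\rho'(\lambda)\big)I_p(f)=(\kappa a+2p)\,I_p(Gf).$$

The function $G$ is smooth and 1-periodic in each variable, since $v_j$ vanishes at the real poles of $\rho(t_j)$. By Lemma 1, $I_p(Gf)$ is regular at $a=-2p\gamma$, so the right side vanishes there. Hence $J_n(\lambda)$ solves the equation. Since $\rho'$ is even, so does $J_n(-\lambda)$. ∎

**Lemma 3.** *We have $u_{n+2\kappa}=u_n$ and*

$$u_n(\lambda+1)=(-1)^nu_n(\lambda),\qquad e^{\pi i\kappa(\lambda+\tau/2)}u_n(\lambda+\tau)=u_{n+\kappa}(\lambda),\qquad u_n=-e^{2\pi ipn/\kappa}u_{-n}.$$

*Proof.* It suffices to check these relations for $\operatorname{Re}a>0$. Periodicity in $n$ is clear.

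The two translation rules hold for the functions $\theta_{\kappa,n}$. They pass to $F$ because $\sigma_{\lambda+1}=\sigma_\lambda$ and $\sigma_{\lambda+\tau}(t)=e^{2\pi it}\sigma_\lambda(t)$. So they hold for $J_n(\lambda)$. Substituting $-\lambda-1$ and $-\lambda-\tau$ for $\lambda$ gives them for $J_n(-\lambda)$.

The change of variables $t_j\mapsto1-t_{p+1-j}$ preserves $\Delta_p$ and $\Phi$. Also $\sigma_\lambda(1-t)=-\sigma_{-\lambda}(t)$ and $\theta_{\kappa,n}(2p\gamma-x)=e^{2\pi ipn/\kappa}\theta_{\kappa,-n}(x)$. Hence $J_n(\lambda)=(-1)^pe^{2\pi ipn/\kappa}J_{-n}(-\lambda)$, which gives the last relation. ∎

## 6. Proof of the theorem

### Step 1. The quotients $V_n=u_n/\vartheta^{p+1}$ are entire

By Lemma 2 and $2D\vartheta=\vartheta''$, each $V_n$ satisfies

$$\kappa DV=V''+2(p+1)\rho\,V'-\frac{\ell(p+1)}2\,\frac{\vartheta''}{\vartheta}\,V. \tag{9}$$

At $\lambda=0$, $V_n$ has a pole of order at most $2p+1$. Since $V_n$ is even, the order is at most $2p$. If $V_n\not\equiv0$, let $b(\tau)\lambda^r$ be its lowest Laurent term with $b\not\equiv0$. The coefficient of $\lambda^{r-2}$ in (9) gives $r(r+2p+1)=0$. As $r\ge-2p$, we get $r=0$. So every $V_n$ is regular at $0$.

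Define $YV(\lambda)=e^{\pi i\ell(\lambda+\tau/2)}V(\lambda+\tau)$. Lemma 3 gives

$$V_n(\lambda+1)=(-1)^{n-p-1}V_n(\lambda),\qquad YV_n=(-1)^{p+1}V_{n+\kappa}=(-1)^pe^{2\pi ipn/\kappa}V_{\kappa-n}. \tag{10}$$

Hence $V_n$ is regular at all lattice points, and $Y^2V_n=V_n$.

### Step 2. Dependence on $\lambda$

Fix a row of the table. By (10), the left side of (2) is $\vartheta^{p+1}V$ with $V=V_n+\delta\,YV_n$. This function is entire and even, and it solves (9). It satisfies $Y^2V=V$, and $YV=\delta V$ if $\delta\ne0$. Also $V(\lambda+1)=(-1)^mV(\lambda)$, because $\ell$ is even when $\delta\neq0$.

If $\ell=0$, then $V$ has periods $1$ and $2\tau$, so it is constant in $\lambda$. Otherwise expand

$$V=\sum_{r\equiv m\ (2)}b_r(\tau)\,q^{r^2/4\ell}e^{\pi ir\lambda}.$$

The operator $Y$ replaces $r$ by $r+\ell$ in $q^{r^2/4\ell}e^{\pi ir\lambda}$. So $b_r=b_{-r}=b_{r+2\ell}$, and $V$ is determined by the $b_r$ with $0\le r\le\ell$ and $r\equiv m \pmod 2$.

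In rows 2–4 the only such coefficient is $b_m$. In rows 5–10 we also have $b_{\ell-r}=\delta b_r$. This leaves only $b_m$ and $b_{\ell-m}=\delta b_m$, since it forces $b_{\ell/2}=0$ in rows 7 and 10. In every row, therefore,

$$V=C(\tau)\,\Theta(\lambda)$$

with $C$ holomorphic.

### Step 3. Dependence on $\tau$

Let $\lambda\to0$ in (9). Since $\rho V'\to V''(0)$ and $\vartheta''/\vartheta\to h=6D\log\eta$, we get

$$\kappa DV(0)=(2p+3)V''(0)-3\ell(p+1)\,V(0)\,D\log\eta .$$

Insert $V=C\Theta$ and use $\Theta''=\ell D\Theta$. As $(2p+3)\ell-\kappa=(p+1)(2\ell-2)$, the result is

$$\kappa\,DC=(p+1)\,C\,D\log\big(\Theta_*^{2\ell-2}\eta^{-3\ell}\big). \tag{11}$$

We claim that $\Theta_*^{2\ell-2}\eta^{-3\ell}=R$. This is immediate in rows 1–3. In rows 5–10 the triple product gives

$$\Theta_*=\sum_{k\in\mathbb Z}\delta^kq^{\frac{(m+\ell k)^2}{4\ell}}=q^{\frac{m^2}{4\ell}}\prod_{j\ge1}\big(1-q^{\frac{\ell j}2}\big)\big(1+\delta q^{\frac{\ell(2j-1)}4+\frac m2}\big)\big(1+\delta q^{\frac{\ell(2j-1)}4-\frac m2}\big).$$

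In row 4, $\Theta_*$ is half of the same expression with $\delta$ replaced by $1$. Together with Euler's identity $\prod(1+q^j)(1-q^{2j-1})=1$, this gives the last column of the table, and the claim follows.

So (11) yields $C=c\,R^{(p+1)/\kappa}$ for some constant $c$.

### Step 4. The constant

Fix $\lambda\notin\mathbb Z$ and let $\tau\to i\infty$. We have $\Theta=q^\nu\big((2\cos\pi\lambda)^m+o(1)\big)$, where $\nu=0$ if $m=0$ and $\nu=1/(4\ell)$ if $m=1$. The leading exponent of $q$ in $R^{(p+1)/\kappa}\vartheta^{p+1}\Theta$ is therefore

$$\frac{p+1}\kappa\Big((2\ell-2)\nu-\frac\ell8\Big)+\frac{p+1}8+\nu=\frac{n^2}{4\kappa}.$$

In the integrand, since $0<n<\kappa$,

$$\mu\to0,\qquad \sigma_\lambda(t)\to\pi(\cot\pi t-\cot\pi\lambda),\qquad q^{-n^2/4\kappa}\theta_{\kappa,n}(x)\to e^{\pi inx}.$$

The function $q^{-n^2/4\kappa}f$ from (6) converges uniformly on a complex neighbourhood of the cube, hence in the $C^p$ norm. By Lemma 1, $q^{-n^2/4\kappa}J_n(\lambda)\to e^{\pi in\lambda}K(\cot\pi\lambda)$, where $K$ is the polynomial

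$$K(y)=\frac{\pi^{p+p(p+1)\gamma}}{p!}\;I_p\Big(\prod_je^{2\pi in\gamma t_j}\,\frac{\cot\pi t_j-y}{z_j}\Big)\Big|_{a=-2p\gamma}.$$

If $\delta\neq0$, then $n<\kappa-n<\kappa$, and the same argument shows that $u_{\kappa-n}$ is of higher order in $q$. Thus

$$c\,(2\sin\pi\lambda)^{p+1}(2\cos\pi\lambda)^m=e^{\pi in\lambda}K(\cot\pi\lambda)+(-1)^{p+1}e^{-\pi in\lambda}K(-\cot\pi\lambda).$$

Divide by $e^{\pi in\lambda}$ and let $\lambda\to-i\infty$. Then $\cot\pi\lambda\to i$, and we obtain $c=i^{p+1}K(i)$.

At $y=i$ the fractions inside $I_p$ equal $1$. Let $M$ be the integral (5) with $\alpha+\beta=a-1$ and $\alpha-\beta=2n\gamma-1$. Then

$$I_p\Big(\prod_je^{2\pi in\gamma t_j}\Big)=2^{-p(a-1)-p(p-1)\gamma}\,(-i)^p\,e^{\pi ipn\gamma}\,M .$$

At $a=-2p\gamma$ we have $1+\alpha=(n-p)\gamma$ and $\beta=-(n+p)\gamma$. Comparing the right side of (5) with the formula for $B_p$ gives

$$\frac M{p!}=B_p\big((n+1)\gamma,-2p\gamma,\gamma\big)\prod_{j=1}^p\frac1{\Gamma((n+j)\gamma)\,\Gamma(1-(n+j)\gamma)}.$$

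By Euler's reflection formula, the $j$-th factor is $\pi^{-1}\sin\big(\pi(n+j)\gamma\big)$. Hence

$$c=i\,(2\pi)^{p+p(p+1)\gamma}\,e^{\pi ipn\gamma}\,\frac M{p!}=c_{\kappa,n}.$$

This proves the theorem. ∎

## 7. The phase of the constant

The constant printed in [FSV] (arXiv version) is

$$(2\pi)^{\frac{p(p+1)}\kappa}e^{-\pi i\frac{p(3p-1)}{2\kappa}}e^{\pi i\frac{p+1}2}B_p\Big(\frac{n+1}\kappa,-\frac{2p}\kappa,\frac1\kappa\Big)\prod_{j=1}^p\big(1-e^{2\pi i\frac{n+j}\kappa}\big).$$

Since $1-e^{2\pi ix}=-2ie^{\pi ix}\sin\pi x$, this equals $e^{-\pi ip(p-1)/\kappa}c_{\kappa,n}$. The two constants agree for $p\le1$.

Suppose each of the $\binom p2$ factors $E(t_j-t_k)$ is given the limiting argument $-\pi$ instead of $0$. Then every $u_n$ is multiplied by exactly $e^{-\pi ip(p-1)/\kappa}$. With that branch, our theorem gives the ten identities exactly as printed. With the branch stated in [FSV], the expression $p(3p-1)$ must be replaced by $p(p+1)$.

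The need for a correction can be checked without evaluating any integral. Take row 1 with $p=2$, so that $\kappa=6$ and $n=3$. Let $\lambda$ be real and $\tau$ imaginary. Conjugating the integrand and using Lemma 3 gives $\overline{u_3}=u_{-3}=-u_3$. So $u_3/\vartheta^3$ is purely imaginary. This is true of the nonzero number $c_{6,3}$, but not of the printed value $e^{-\pi i/3}c_{6,3}$.
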